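# A short proof of the Ngai–Théra inverse function theorem for multifunctions in Fréchet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ngai and Théra extended Ekeland's inverse function theorem to closed multifunctions between graded Fréchet spaces. We give a short, self-contained proof of their theorem, using only completeness and dominated convergence for series. The proof also removes the assumption that the target space is standard and improves the smallness condition.

## 1. The theorem and what is new

Let $X,Y$ be graded Fréchet spaces, with seminorms $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$. On $X\times Y$ put $\|(x,y)\|_k=\|x\|_k+\|y\|_k$. Let $F:X\rightrightarrows Y$ have closed graph $G$. For $z\in G$, the contingent derivative $DF(z)$ is defined as follows: $v\in DF(z)(u)$ if there are $\tau_n\downarrow0$ and $(u_n,v_n)\to(u,v)$ with $z+\tau_n(u_n,v_n)\in G$. We translate the reference point $(\bar x,\bar y)\in G$ of [8] to the origin, so $(0,0)\in G$.

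Fix $k_0,d_1,d_2\in\mathbb N=\{0,1,\dots\}$, $r\in(0,\infty]$ and $C\ge0$. Fix non-decreasing sequences $\nu_k,\nu'_k\ge0$ and $m_k,a_k\ge1$. For $k<0$ set $\|\cdot\|_k=\|\cdot\|_0$ and $a_k=1$. Write
$$d=d_1+d_2,\qquad U=\{x:\|x\|_{k_0}<r\},\qquad V=\{y:\|y\|_{k_0+d}<2r/a_{k_0+d_1}\}.$$
Throughout, we assume the two hypotheses of [8] at every $z=(x,y)\in G\cap(U\times V)$.

**(i)** If $v\in DF(z)(u)$, there are $c>0$, $\tau_n\downarrow0$ and $(u_n,v_n)\to(u,v)$ such that, for all $n,k$, we have $z+\tau_n(u_n,v_n)\in G$ and
$$\begin{aligned}
\|u_n\|_k&\le c\,\big(m_k\|u\|_{k+d_1}+\|x\|_k+\nu_k\big),\\
\|v_n\|_k&\le c\,\big(m_k\|u\|_{k+d_1}+\|x\|_k/a_{k-d_2}+\|y\|_k+\nu_k\big).
\end{aligned}$$
The constant $c$ may depend on $z,u,v$.

**(ii)** For every $v\in Y$ there is $u\in X$ such that $v\in DF(z)(u)$ and, for all $k$,
$$\|u\|_k\le C\Big(\frac{\|x\|_{k-d}}{m_ka_{k-d}}+\nu'_k\Big)\|v\|_d+a_k\|v\|_{k+d_2}.$$

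**Theorem A** (Ngai–Théra [8, Theorem 2]). *Assume that $Y$ is standard. Let $(\beta_k)$ be a non-negative sequence with unbounded support such that*
$$\sum_k\beta_k\nu_k<\infty,\qquad \sum_k\beta_km_k\nu'_{k+d_1}<\infty,\qquad \sum_k\beta_km_ka_{k+d_1}n^k<\infty\quad(n\in\mathbb N).$$
*For $y^*\in Y$ put*
$$S=\sum_k\beta_k\|y^*\|_k,\qquad N=\sum_k\frac{\beta_{k+d}\,\nu'_{k+d_1}}{a_{k+d_1}},\qquad B=\sum_{k\ge d}\beta_k,\qquad \gamma=\frac{S+N}{B}.$$
*If*
$$C\gamma<1\qquad\text{and}\qquad S\,\big(1-\sqrt{C\gamma}\big)^{-2}<\frac{r\beta_{k_0+d}}{a_{k_0+d_1}},\tag{1}$$
*then $y^*\in F(x)$ for some $x\in U$.*

Here *standard* means that every $y\in Y$ is a limit of vectors $y_n$ with $\|y_n\|_k\le c\|y\|_k$ and $\|y_n\|_k\le c_n^k$ for all $n,k$, for suitable constants $c,c_n$. We will not use this property.

Define continuous seminorms on $Y$ by
$$\theta(v)=C\|v\|_d,\qquad b_k(v)=\nu'_k\,\theta(v)+a_k\|v\|_{k+d_2}.$$
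We prove the following statement, which implies Theorem A (Section 4).

**Theorem B.** *Assume only (i) and (ii). If $y^*\in V$ satisfies*
$$\theta(y^*)<1\qquad\text{and}\qquad \frac{b_{k_0}(y^*)}{1-\theta(y^*)}<r,\tag{2}$$
*then $y^*\in F(x)$ for some $x\in U$.*

### Previous work

Ekeland [4] proved the prototype for continuous Gâteaux differentiable maps into a standard space. To my knowledge, the only previous proof of Theorem A is that of [8], which adapts his variational method.

Ivanov and Zlateva gave a short proof for single-valued maps when bounded closed sets are compact [6]; see also Cibulka, Fabian and Roubal [3] for Fréchet–Montel spaces. Ivanov and Zlateva also proved surjectivity theorems without compactness or standardness, for single-valued maps [7] and for multifunctions [5].

The results of [5, 6, 7] do not contain Theorem A. Their estimates are independent of $x$, unlike (ii). Moreover, the multivalued result [5] uses a different derivative, whose remainder must be $o(t)$ in the metric of $Y$.

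### The new argument

We borrow weighted sums of seminorms and dominated convergence from [4]. From [5, 6] we borrow the boxes $\{x:\|x\|_k\le s_k\ \forall k\}$ and the idea of following a fixed direction $v$ to an approximate solution. Lemma 1 is the classical ordering argument of Bishop–Phelps [1] and Brézis–Browder [2]. The final iteration is that of Banach's open mapping theorem.

The new ingredient is a single convex set $K$ of allowed velocities, obtained by thickening $\text{box}\times\{v\}$ in a weighted $\ell^1$ sense. Hypothesis (ii) puts a tangent vector in $K$ with room to spare, and (i) then puts an actual difference quotient in $K$. The weights are chosen *after* $v$, so the loss of derivatives costs nothing and $v$ never has to be smoothed.

## 2. From small steps to a full step

A set is *bounded* if every seminorm is bounded on it.

**Lemma 1.** *Let $G$ be a closed subset of a Fréchet space, let $z_0\in G$, and let $K$ be nonempty, closed, convex and bounded. Suppose that whenever $0\le t<1$ and $z\in G\cap(z_0+tK)$, there is $\tau\in(0,1-t]$ such that $z+\tau K$ meets $G$. Then $z_0+K$ meets $G$.*

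*Proof.* On $[0,1]\times G$, call $(t',z')$ a *successor* of $(t,z)$ if $t'\ge t$ and $z'-z\in(t'-t)K$. This relation is reflexive, and it is transitive because $K$ is convex. Start from $(t_0,z_0)=(0,z_0)$. Given $(t_n,z_n)$, choose a successor $(t_{n+1},z_{n+1})$ whose first coordinate is within $2^{-n}$ of the supremum over all successors.

Then $t_n$ increases to some $t\le1$. Since $z_m-z_n\in(t_m-t_n)K$ for $m\ge n$ and $K$ is bounded, $(z_n)$ is Cauchy. Let $z\in G$ be its limit.

The pair $(t,z)$ is a successor of every $(t_n,z_n)$. Indeed, if $t=t_n$, the sequence is constant from $n$ on. Otherwise, let $m\to\infty$ in $(z_m-z_n)/(t_m-t_n)\in K$. In particular, $z\in z_0+tK$.

If $t<1$, the hypothesis gives a successor $(t+\tau,z')$ of $(t,z)$ with $\tau>0$. It is also a successor of every $(t_n,z_n)$, so $t+\tau\le t_{n+1}+2^{-n}\le t+2^{-n}$ for all $n$. This is impossible, so $t=1$. ∎

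## 3. Proof of Theorem B

### Step 1. What the hypotheses give

Let $z=(x,y)\in G\cap(U\times V)$ and $v\in Y$. Take $u$ from (ii), and then take $\tau_n$ and $h_n=(u_n,v_n)$ from (i). Thus $\tau_n\downarrow0$, $h_n\to(u,v)$, $z+\tau_nh_n\in G$, and
$$\|u\|_k\le\theta(v)\|x\|_k+b_k(v).\tag{3}$$
Since $m_k\le m_{k+d_1}$, hypothesis (ii) at index $k+d_1$ gives $m_k\|u\|_{k+d_1}\le\theta(v)\|x\|_k+m_kb_{k+d_1}(v)$. Substituting this into (i), we get
$$\|h_n\|_k\le c'\big(\|z\|_k+w_k(v)\big),\qquad\text{where } w_k(v)=m_kb_{k+d_1}(v)+\nu_k.\tag{4}$$
The constant $c'=2c(1+\theta(v))$ is independent of $n$ and $k$.

### Step 2. Approximate solutions

For $z=(x,y)$ with $\theta(y^*-y)<1$, put
$$s_k(z)=\frac{\theta(y^*-y)\,\|x\|_k+b_k(y^*-y)}{1-\theta(y^*-y)}.$$
By (2), we can fix $R$ with $s_{k_0}(0,0)<R<r$. Call $z=(x,y)\in G$ *good* if
$$y\in V,\qquad \theta(y^*-y)<1,\qquad \|x\|_{k_0}+s_{k_0}(z)<R.$$
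The origin is good.

**Claim.** *If $z_0=(x_0,y_0)$ is good, there are numbers $\lambda_k>0$ such that, for every sufficiently small $\varepsilon>0$, some $z^\varepsilon=(x^\varepsilon,y^\varepsilon)\in G$ satisfies*
$$\|x^\varepsilon-x_0\|_k\le s_k(z_0)+\varepsilon/\lambda_k,\qquad \|y^\varepsilon-y^*\|_k\le\varepsilon/\lambda_k\qquad\text{for all }k.\tag{5}$$

*Proof.* Write $v=y^*-y_0$, $\theta=\theta(v)$ and $s_k=s_k(z_0)$. By the definition of $s_k$,
$$s_k=\theta\,(\|x_0\|_k+s_k)+b_k(v).\tag{6}$$
Put $M_k=\|z_0\|_k+s_k+\|v\|_k+w_k(v)$ and $\lambda_k=2^{-k}/(1+M_k)$. For $h=(\xi,\eta)\in X\times Y$ define
$$e_k(h)=\max\{\|\xi\|_k-s_k,\,0\}+\|\eta-v\|_k,\qquad \psi(h)=\sum_k\lambda_ke_k(h),$$
and let
$$K=\{h:\psi(h)\le\varepsilon\}.$$
The functions $e_k$ are non-negative, continuous and convex, so $K$ is closed and convex. It contains $(0,v)$, and it is bounded because $e_k\le\varepsilon/\lambda_k$ on $K$. Every point of $z_0+K$ satisfies (5), so it suffices to check the hypothesis of Lemma 1.

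Let $z=(x,y)=z_0+th\in G$, with $0\le t<1$ and $h=(\xi,\eta)\in K$. Since $x=x_0+t\xi$ and $y=(1-t)y_0+ty^*+t(\eta-v)$, we have
$$\|x\|_{k_0}\le R+\frac{\varepsilon}{\lambda_{k_0}},\qquad \|y\|_{k_0+d}\le\max\{\|y_0\|_{k_0+d},\|y^*\|_{k_0+d}\}+\frac{\varepsilon}{\lambda_{k_0+d}}.$$
Hence $z\in U\times V$ once $\varepsilon$ is below a threshold independent of $t$ and $h$. Take $u,\tau_n,h_n$ from Step 1 for this $z$ and $v$.

By (3) and (6), $\|u\|_k-s_k\le\theta\,(\|\xi\|_k-s_k)$. Therefore
$$\psi(u,v)\le\theta\,\psi(h)\le\theta\varepsilon<\varepsilon.$$
Also $\|z\|_k+w_k(v)\le M_k+e_k(h)$, so (4) gives
$$e_k(h_n)\le\|h_n\|_k+\|v\|_k\le(c'+1)\big(M_k+e_k(h)\big).$$
Since $\sum_k\lambda_k(M_k+e_k(h))\le2+\varepsilon$, dominated convergence yields $\psi(h_n)\to\psi(u,v)<\varepsilon$. For large $n$ we thus have $h_n\in K$, $\tau_n\le1-t$ and $z+\tau_nh_n\in G$, as Lemma 1 requires. ∎

### Step 3. Iteration

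Let $\varepsilon\to0$ in (5). Then $y^\varepsilon\to y^*$ while each $\|x^\varepsilon\|_k$ stays bounded, so $s_k(z^\varepsilon)\to0$ for every $k$. Moreover,
$$\limsup_{\varepsilon\to0}\|x^\varepsilon\|_{k_0}\le\|x_0\|_{k_0}+s_{k_0}(z_0)<R.$$
Hence $z^\varepsilon$ is good for all small $\varepsilon$.

Starting from the origin and applying the Claim repeatedly, we can therefore choose good points $z_n=(x_n,y_n)$ with
$$\|x_{n+1}-x_n\|_n\le s_n(z_n)+2^{-n},\qquad \|y_{n+1}-y^*\|_n\le2^{-n},\qquad s_{n+1}(z_{n+1})\le2^{-n-1}.$$
For $n\ge\max\{k,1\}$ this gives $\|x_{n+1}-x_n\|_k\le2^{1-n}$. So $x_n$ converges to some $x\in X$, and $y_n\to y^*$. Since $G$ is closed, $y^*\in F(x)$. Finally, $\|x\|_{k_0}\le R<r$. This proves Theorem B. ∎

## 4. Proof of Theorem A

We check that $y^*$ satisfies the hypotheses of Theorem B. The assumptions on $(\beta_k)$ give $0<B<\infty$ and $N<\infty$, and (1) gives $S<\infty$. Put $p=CS/B$ and $q=CN/B$, so that $p+q=C\gamma<1$ and $pN=qS$.

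The seminorms increase, so $B\|y^*\|_d\le S$, and hence $\theta(y^*)\le p<1$. If $r=\infty$, nothing more is needed.

Otherwise put $\alpha=\beta_{k_0+d}/a_{k_0+d_1}$. By (1), $\alpha>0$ and
$$S/\alpha<r\big(1-\sqrt{p+q}\big)^2\le r(1-p-q).$$
Keeping one term in each of the sums $S$ and $N$ gives
$$a_{k_0+d_1}\|y^*\|_{k_0+d}\le S/\alpha,\qquad \nu'_{k_0+d_1}\le N/\alpha.$$
The first inequality shows that $y^*\in V$. By monotonicity of the sequences and seminorms, the two together give
$$b_{k_0}(y^*)\le\frac{pN+S}{\alpha}=(1+q)\frac S\alpha<r(1+q)(1-p-q)\le r(1-p)\le r\big(1-\theta(y^*)\big).$$
Thus (2) holds, and Theorem B applies. ∎

The same computation shows that the factor $(1-\sqrt{C\gamma})^{-2}$ in (1) can be replaced by $(1-C\gamma)^{-1}$, which is strictly smaller when $C\gamma>0$.

## 5. Comparison with the original proof

The proof in [8] applies Ekeland's variational principle to a penalized functional, using two linked weighted metrics and four tuned parameters. It then uses standardness to approximate the residual by vectors whose seminorms grow at most exponentially. This produces a doubly indexed family of difference quotients, and six limits must be exchanged with infinite sums.

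The proof above exchanges one limit with one sum. It needs no penalization and no smoothing of the residual. Its only existence principle is Lemma 1, which is proved in full. The weights $\beta_k$ appear only in the arithmetic of Section 4.

## References

1. E. Bishop and R. R. Phelps, *The support functionals of a convex set*, Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963.
2. H. Brézis and F. E. Browder, *A general principle on ordered sets in nonlinear functional analysis*, Adv. Math. 21 (1976), 355–364.
3. R. Cibulka, M. Fabian and T. Roubal, *An inverse mapping theorem in Fréchet–Montel spaces*, Set-Valued Var. Anal. 28 (2020).
4. I. Ekeland, *An inverse function theorem in Fréchet spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 91–105.
5. M. Ivanov and N. Zlateva, *Surjectivity in Fréchet spaces*, arXiv:1805.07055.
6. M. Ivanov and N. Zlateva, *A simple case within Nash–Moser–Ekeland theory*, arXiv:1809.00630.
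7. M. Ivanov and N. Zlateva, *Inverse function theorem in Fréchet spaces*, arXiv:2005.12605.
8. Huynh Van Ngai and M. Théra, *Ekeland's inverse function theorem in graded Fréchet spaces revisited for multifunctions*, arXiv:1610.08736.
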